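\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exm}[defn]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{tI}{Theorem I}
\newtheorem*{tII}{Theorem II}
\newtheorem*{tIII}{Theorem III}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Pj}{\mathsf{P}}
\newcommand{\ZC}{\mathsf{Z}(\mathsf{C})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
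\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Cardy Algebras, Exact Module Categories and Non-Semisimple String-Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that solutions of the open-closed sewing constraints are equivalent to Cardy algebras for every pivotal finite tensor category, which need not be semisimple, braided or spherical. Every exact symmetric Frobenius algebra, special or not, gives a solution. The solutions with simple bulk algebra are classified by indecomposable exact module categories with a trace. Simplicity cannot be weakened to uniqueness of the vacuum: for the small quantum group of $\mathfrak{sl}_2$ there are infinitely many solutions with a unique vacuum and the same boundary algebra, none of which comes from an exact module category.
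\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A string-net is a graph on a surface, colored by a pivotal tensor category $\C$ and taken modulo the graphical calculus in disks \cite{LW,Kir}. String-net spaces describe the conformal blocks of the Drinfeld center $\ZC$. They give a two dimensional approach to the sewing problem of conformal field theory, which asks for a block on every world sheet that is invariant under the mapping class group and compatible with gluing. For a modular fusion category this problem is well understood. Solutions are constructed from special symmetric Frobenius algebras \cite{FRS}, they are equivalent to Cardy algebras \cite{KLR}, and the ones with a unique vacuum are governed by module categories \cite{FFRS,KR}. Building on \cite{SchY}, Traube \cite{Tra} proved the equivalence with Cardy algebras by means of string-nets. Defects were included in \cite{FSY}.

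Logarithmic theories lead to categories which are not semisimple. For modular categories of this kind, Fuchs and Schweigert identified closed correlators with modular Frobenius algebras \cite{FS17}. They later proposed that a full theory should be built from a pivotal module category \cite{FS21}. The strongest construction known to us is due to Woike \cite{Woi}. He obtains open-closed correlators from any \emph{special} symmetric Frobenius algebra in a modular category, and shows that all solutions satisfying an additional bulk-boundary condition arise in this way. Hofer and Runkel \cite{HR} develop a three dimensional approach and carry it out in the Cardy case. On the algebraic side, Shimizu and Yadav \cite{SY} recently matched indecomposable exact module categories with Lagrangian algebras in $\ZC$.

In this paper $\C$ is an arbitrary pivotal finite tensor category, and the blocks are given by the non-semisimple string-nets of \cite{MSWY}. A solution has a boundary algebra $A\in\C$ and a bulk algebra $B\in\ZC$. It is called \emph{closed} if $A=0$, and it has a \emph{unique vacuum} if $\Hom_{\ZC}(\one,B)$ is one dimensional. Our first result extends both main theorems of \cite{Tra}. Its precise form is Theorem \ref{thm1}.

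\begin{tI}
For every pivotal finite tensor category, solutions of the open-closed sewing constraints are in bijection with Cardy algebras.
\end{tI}

The second result constructs and classifies solutions (see Theorems \ref{thm2a} and \ref{thm2b}). If $\C$ is not spherical, symmetric Frobenius algebras are meant in the sense of Definition \ref{deftrace}.

\begin{tII}
\begin{enumerate}[label=\alph*)]
\item Every exact symmetric Frobenius algebra $A$ in $\C$ is the boundary algebra of a solution whose bulk algebra is the full center $Z(A)$.
\item The solutions with simple bulk algebra and $A\neq0$ are exactly those obtained in a) from simple symmetric Frobenius algebras.
\item Every closed solution with simple bulk algebra extends to a solution as in b). Up to rescaling, such closed solutions are in bijection with the indecomposable exact $\C$-module categories admitting a non-zero trace.
\end{enumerate}
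\end{tII}

Special algebras are exact, but a) gives new theories already for modular categories (Example \ref{nonspecial}). For modular $\C$ it provides correlators for every pivotal module category, as proposed in \cite{FS21}. It also follows that a simple commutative symmetric Frobenius algebra in $\ZC$ is modular invariant if and only if it is Lagrangian (Corollary \ref{corlag}). In the semisimple case this is due to Kong and Runkel \cite{KR}.

In rational theories a unique vacuum forces the bulk algebra to be simple. One would therefore expect Theorem II to hold for all solutions with a unique vacuum. This is false (see Theorem \ref{thm3}).

\begin{tIII}
For the modular category of $u_q(\mathfrak{sl}_2)$-modules at a root of unity of odd order $\ell\geq3$, there are infinitely many solutions with a unique vacuum, the same non-zero boundary algebra and pairwise different torus partition functions. None of their bulk algebras is the full center of an exact algebra.
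\end{tIII}

The proofs treat bulk fields as coupons of a larger pivotal category. Modularity then becomes a local relation between two broken strands, a version of Turaev's torus axiom \cite{Tur}. As in open-closed topological field theory \cite{MS}, the Cardy condition factors a map from Hochschild homology to the center through the bulk algebra. The role of specialness is taken over by the fact that this map is invertible precisely for exact algebras.

Section \ref{s2} collects categorical preliminaries and Section \ref{s3} defines Cardy algebras. Section \ref{s4} discusses string-nets, and Section \ref{s5} the sewing constraints. The three theorems are proved in Section \ref{s6}.

\section{Categorical Preliminaries}\label{s2}

\subsection{Finite Tensor Categories}

Throughout, $\kk$ is an algebraically closed field and $\C$ is a pivotal finite tensor category over $\kk$ \cite{EGNO}, which we take to be strict. The dualities are $\ev_X:X^*\ot X\to\one$, $\coev_X:\one\to X\ot X^*$, $\tev_X=\ev_{X^*}$ and $\tcoev_X=\coev_{X^*}$. We write $X\ot f$ for $\id_X\ot f$, and $\ptr^l_X$, $\ptr^r_X$ for the left and right partial traces over $X$. Diagrams are read upwards.

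The letters $P,Q$ always denote objects of the subcategory $\Pj$ of projectives. Projective objects are injective, and $\Pj$ is closed under duals and under tensoring with arbitrary objects. We fix an epimorphism $\pi:P_0\to\one$ and a monomorphism $j:\one\to I_0$ with $P_0,I_0\in\Pj$. Both split after tensoring with a projective object.

Put $X(P)=\Hom_\C(P,X)$. This identifies $\C$ with the category of contravariant linear functors from $\Pj$ to finite dimensional vector spaces. Natural bilinear maps $X(P)\times Y(Q)\to Z(P\ot Q)$ correspond to morphisms $X\ot Y\to Z$.

\subsection{Frobenius Algebras and Traces}

Let $A$ be an algebra in $\C$, possibly zero, and let $\C_A$ be its category of right modules. The letters $m,n$ denote projective modules, that is, summands of modules $Q\ot A$. The algebra is \emph{exact} if $P\ot N$ is projective for every module $N$. It is \emph{simple} if it is non-zero and has no ideals besides $0$ and $A$.

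\begin{theo}[{\cite[Theorem 7.1]{CSZ}}]\label{csz}
An algebra in $\C$ is exact if and only if it is a finite product of simple algebras.
\end{theo}

Thus the indecomposable exact module categories are the categories $\C_A$ with $A$ simple. The following traces are the module traces of \cite{Sch,FG}.

\begin{defn}\label{deftrace}
A \emph{trace} on $A$, or on $\C_A$, is a family of linear forms $t_m:\End_A(m)\to\kk$ such that
\[
t_m(gf)=t_n(fg),\qquad t_{X\ot m}(h)=t_m(\ptr^l_Xh)
\]
for all $f:m\to n$, $g:n\to m$ and $h\in\End_A(X\ot m)$. It is \emph{non-degenerate} if the pairings $(f,g)\mapsto t_m(gf)$ are perfect. A \emph{symmetric Frobenius algebra} is an algebra with a non-degenerate trace.
\end{defn}

The radical of these pairings is an ideal of the category of projective modules which is stable under the action of $\C$. By \cite{CSZ}, ideals stable under $\Pj$ are in bijection with ideals of $A$. Hence \emph{a non-zero trace on a simple algebra is non-degenerate}.

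\subsection{Commutative Algebras in the Drinfeld Center}

Let $B$ be a commutative algebra in $\ZC$, with product $\mu$ and half braiding $\sigma_X:B\ot X\to X\ot B$. Let $\K$ be the category with the same objects as $\C$ and with $\K(X,Y)=\Hom_\C(X,Y\ot B)$. Its composition and tensor product are
\[
(Z\ot\mu)(g\ot B)f\qquad\text{and}\qquad (Y\ot Y'\ot\mu)(Y\ot\sigma_{Y'}\ot B)(f\ot f')
\]
for $f\in\K(X,Y)$, $g\in\K(Y,Z)$ and $f'\in\K(X',Y')$. Note that $B(P)=\K(P,\one)$.

We say that $B$ has \emph{trivial twist} if $\sigma_{B^*}\coev_B=\tcoev_B$. This means that the two transposes of $\id_B\in\K(B,\one)$ agree. That morphism generates $\K$ over $\C$, so $\K$ is then pivotal. A \emph{two-sided trace} on such a $B$ is a cyclic family of linear forms $t_P:\K(P,P)\to\kk$ with $t_{X\ot P}=t_P\ptr^l_X$ and $t_{P\ot X}=t_P\ptr^r_X$. Non-degeneracy is defined as before.

We call $\C$ \emph{spherical} if $B=\one$ has a non-degenerate two-sided trace $t$. This covers spherical fusion categories and all modular categories \cite{GR}. In this case our notions are the usual ones.

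\begin{lem}\label{dict}
Let $\C$ be spherical. The formula $f\mapsto t_P((P\ot\epsilon)f)$, for $f:P\to P\ot A$, identifies non-degenerate traces on $A$ with counits $\epsilon:A\to\one$ making $A$ a symmetric Frobenius algebra in the usual sense. For $B$ as above, it gives a two-sided trace if and only if $\epsilon$ is in addition a morphism in $\ZC$.
\end{lem}

\begin{proof}
By the partial trace property, a trace is determined by natural pairings $\Hom(\one,P)\times A(P)\to\kk$. Since $\Hom(\one,P)^*\cong\Hom(P,\one)$ via $t$, these come from a unique $\epsilon$. The two sides of the cyclicity condition are then the values under $t$ of one graph on the sphere (see Section \ref{s4}). They differ only in which of the two morphisms $A\to A^*$ built from $\epsilon\mu$ is inserted. So cyclicity means that these morphisms agree, and non-degeneracy that they are invertible. The right partial trace property in $\K$ reads $(X\ot\epsilon)\sigma_X=\epsilon\ot X$.
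\end{proof}

Let $B$ have trivial twist. The \emph{tube category} $\T_\K$ has the objects of $\Pj$ and morphism spaces
\[
\T_\K(P',P)=\int^{X}\K(P'\ot X,X\ot P).
\]
Its morphisms are called tubes. They are annuli with an $X$-line running around the hole, and they compose by nesting. The class of $\id_{P\ot P}$, with $X=P$, is the \emph{twist} $\theta_P$. A \emph{module} is a contravariant linear functor from $\T_\K$ to finite dimensional vector spaces.

The $\T_\C$-modules are the objects of $\ZC$ \cite{MSWY}. Here a tube acts on $v\in Y(P)$ by encircling $v$ with the $X$-line, which crosses $Y$ with the half braiding. A commutative algebra has trivial twist exactly if all $\theta_P$ act on it as the identity. The algebra $B$ is itself a $\T_\K$-module,
\begin{equation}\label{tubeB}
\phi\cdot v=\ptr^r_X\big((X\ot v)\circ\phi\big),
\end{equation}
and its submodules are the ideals of $B$ in $\ZC$. Simplicity of $B$ always refers to these ideals. If $B$ is simple, every non-zero element of the algebra $\Hom_{\ZC}(\one,B)$ is invertible, so this algebra is $\kk$.

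The \emph{full center} of $A$ \cite{Dav} is the commutative algebra $Z(A)\in\ZC$ for which $Z(A)(P)$ is the space of natural transformations $z_n:P\ot n\to n$. It is also called the adjoint algebra of $\C_A$. Algebra maps $\iota:B\to Z(A)$ in $\ZC$ are the same as algebra maps $\iota:B\to A$ in $\C$ which are \emph{central}, meaning $\mu_A(\iota\ot A)=\mu_A(A\ot\iota)\sigma_A$. Such a map turns $\C_A$ into a module category over $\K$. We write $\phi_m:X\ot m\to Y\ot m$ for the action of $\phi\in\K(X,Y)$. It also turns $Z(A)$ into a $\T_\K$-module,
\begin{equation}\label{tubeZ}
(\phi\cdot z)_n=(\tev_X\ot n)\,(X\ot z_{X^*\ot n})\,\phi_{X^*\ot n}\,(P'\ot\coev_X\ot n),
\end{equation}
and $\iota$ is a module map.

A simple commutative algebra in $\ZC$ is \emph{Lagrangian} if its Frobenius--Perron dimension equals that of $\C$.

\begin{theo}[{\cite[Theorem A]{SY}}]\label{sy}
The assignment $\C_A\mapsto Z(A)$ is a bijection from equivalence classes of indecomposable exact module categories to isomorphism classes of Lagrangian algebras. The algebra $Z(A)$ is symmetric Frobenius in the usual sense if and only if $\C_A$ is pivotal and unimodular.
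\end{theo}

\section{Cardy Algebras}\label{s3}

\subsection{The Cardy Map}

Let $B$ be a commutative algebra in $\ZC$ with trivial twist, and let $\iota:B\to Z(A)$ be an algebra map. The case $B=\one$, $\K=\C$ is always available. Define
\[
W(X)=\bigoplus_m\Hom_A(X\ot m,m)\Big/\big(g\circ h\sim h\circ(X\ot g)\big),
\]
where $h:X\ot m\to n$ and $g:n\to m$. For $\phi\in\K(P'\ot X,X\ot P)$ and $f:P\ot m\to m$ put
\begin{equation}\label{tubeW}
\phi\cdot f=(X\ot f)\circ\phi_m\ :\ P'\ot(X\ot m)\to X\ot m .
\end{equation}

\begin{lem}\label{lemW}
Formula \eqref{tubeW} makes $W$ a $\T_\K$-module on which all twists act trivially. The functor $X\mapsto W(X)$ sends left exact sequences to right exact sequences. If $A\ne0$, then $W(I_0)\neq0$.
\end{lem}

\begin{proof}
The relation in $W$ is preserved because $\phi_m$ is natural in $m$. The relation of the coend, for $x\in\K(X',X)$, is the relation in $W$ with $g=x_m$. Compatibility with nesting is immediate. Next, $\theta_P\cdot f=P\ot f\sim f$, as one sees by taking $g=f$ and $h=\id_{P\ot m}$.

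The space $\Hom_A(X\ot m,m)\cong\Hom_A(m,X^*\ot m)$ is exact in $X$, and cokernels are right exact. In particular $W(I_0)$ surjects onto $W(\one)=R/[R,R]$, where $R$ is the endomorphism algebra of a projective generator. This space is non-zero because $R$ maps onto a matrix algebra.
\end{proof}

Now let $A$ be symmetric Frobenius, with trace $t^A$. Let $u_i\in\Hom_A(n,m)$ and $u^i\in\Hom_A(m,n)$ be dual bases. The element $\sum_iu^i\ot u_i$ commutes with morphisms in both variables. So we obtain the \emph{Cardy map}
\[
c:W(P)\to Z(A)(P),\qquad c(f)_n=\sum_iu^i\circ f\circ(P\ot u_i).
\]

\begin{prop}\label{propc}
The Cardy map is a morphism of $\T_\K$-modules. The following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $A$ is exact;
\item $c$ is an isomorphism;
\item the natural transformation $(\pi\ot n)_n\in Z(A)(P_0)$ lies in the image of $c$.
\end{enumerate}
\end{prop}

\begin{proof}
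Let $y_i:X^*\ot n\to m$ and $y^i:m\to X^*\ot n$ be dual bases. By the partial trace property, $(X\ot y_i)(\coev_X\ot n)$ and $(\tev_X\ot n)(X\ot y^i)$ are dual bases too. Use them to compute $c(\phi\cdot f)_n$, and move $y_i$ past $\phi$ by naturality. The result is \eqref{tubeZ} for $z=c(f)$.

i)$\Rightarrow$ii). Let $G$ be a projective generator of $\C_A$ and $R=\End_A(G)$, a symmetric algebra. Consider the bimodule $M=\Hom_A(P\ot G,G)\cong\Hom_A(G,P^*\ot G)$. Then $c$ is the map from $M/[R,M]$ to the invariants $M^R$ given by $x\mapsto\sum_i u^ixu_i$, with dual bases of $R$.

The functor $-\ot_RM$ corresponds to $P^*\ot-$. It is exact and, by i), takes values in projectives. A projective bimodule resolution of $M$ therefore stays split exact after applying $S\ot_R-$, for any right module $S$. Hence it stays exact after also applying $-\ot_RS'$, for any left module $S'$. As $\kk$ is algebraically closed, this says that $\mathrm{Tor}_1$ of $M$ with every simple bimodule vanishes. So $M$ is a projective bimodule, and it suffices to treat $M=R\ot R$.

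This case is Higman's classical computation. The map $r\mapsto1\ot r$ identifies $R$ with $M/[R,M]$, and $r\mapsto\sum_i u^i\ot ru_i$ is injective. The trace identifies $M^R$ with $\End_R(R)$, which has dimension $\dim R$.

ii)$\Rightarrow$iii) is trivial.

iii)$\Rightarrow$i). Let $\pi\ot n=c(f)_n$ with $f:P_0\ot m\to m$. Then $\pi\ot n$ factors, naturally in $n$, as
\[
P_0\ot n\longrightarrow\Hom_A(m,n)\ot_\kk m\longrightarrow n .
\]
All three terms are right exact in $n$, so the factorization extends to arbitrary modules $N$. The split epimorphism $Q\ot\pi\ot N$ thus factors through a projective module. Hence $Q\ot N$ is projective.
\end{proof}

\subsection{Definition of Cardy Algebras}

\begin{defn}\label{defcardy}
A \emph{Cardy algebra} $(B,A,\iota)$ consists of
\begin{enumerate}[label=\Alph*)]
\item a commutative algebra $B\in\ZC$ with trivial twist and a non-degenerate two-sided trace $t^B$,
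\item a symmetric Frobenius algebra $(A,t^A)$ in $\C$,
\item an algebra map $\iota:B\to Z(A)$ in $\ZC$.
\end{enumerate}
Let $v_i\in\K(P,\one)$, $v^i\in\K(\one,P)$ and $w_k\in\K(Q,\one)$, $w^k\in\K(\one,Q)$ be dual bases. Define $\iota^\dagger:W(P)\to B(P)$ by
\begin{equation}\label{dagger}
t^B_P(v\circ\iota^\dagger f)=t^A_m(f\circ v_m)\qquad\text{for all }v\in\K(\one,P).
\end{equation}
The data must satisfy two conditions.
\begin{enumerate}[label=\Roman*)]
\item \emph{Modularity:} for all $P,Q$, in $\K(Q\ot P,P\ot Q)$,
\begin{equation}\label{mod}
\sum_i(v^i\ot Q)\circ(Q\ot v_i)=\sum_k(P\ot w^k)\circ(w_k\ot P).
\end{equation}
\item \emph{Cardy condition:} $\iota\circ\iota^\dagger=c$.
\end{enumerate}
\end{defn}

Both sides of \eqref{mod} are crossings of a $P$-line and a $Q$-line in which one line is broken. Pairing with $\phi\in\K(P\ot Q,Q\ot P)$ gives the equivalent condition
\begin{equation}\label{modtr}
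\Tr_{B(P)}\big(v\mapsto\ptr^r_Q((Q\ot v)\circ\phi)\big)=\Tr_{B(Q)}\big(w\mapsto\ptr^l_P((w\ot P)\circ\phi)\big).
\end{equation}

\section{String-Net Spaces}\label{s4}

\subsection{Admissible String-Nets}

A \emph{$\K$-net} on a compact oriented surface $\Sigma$ is an embedded graph whose edges are colored by objects of $\K$ and whose vertices, called coupons, are colored by morphisms. It is \emph{admissible} if every component of $\Sigma$ contains an edge with color in $\Pj$. The \emph{string-net space} $H_\K(\Sigma,b)$ is spanned by the admissible nets with boundary value $b$. We impose the relations of the graphical calculus in every disk for which some projective edge of the same component is not contained in the disk \cite{CGP,RST}. For $\K=\C$ these are the spaces of \cite{MSWY}, see \cite{RST}.

A projective edge can be dragged anywhere and fused with parallel edges. So we may always assume that a net meets a given curve in a single projective edge.

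\begin{theo}[Excision \cite{RST}]\label{exc}
Let $\Sigma'$ be obtained by cutting $\Sigma$ along a circle or a proper arc $L$. Then gluing induces an isomorphism $\int^bH_\K(\Sigma';b,b)\cong H_\K(\Sigma)$. The coend is taken over the category whose objects are the boundary values on $L$ containing a projective color and whose morphisms are string-nets on $L\times[0,1]$. One may also allow all boundary values.
\end{theo}

In particular $\T_\K(P',P)$ is the string-net space of an annulus, and a Dehn twist acts on it by composition with $\theta_P$.

\subsection{Spheres, Disks and Holes}

A two-sided trace assigns a \emph{value} to each admissible $\K$-net on the sphere. Slit the sphere along a path which crosses at least one projective edge, read the result as an endomorphism, and apply $t^B$. Prolonging the path does not change this number, by the partial trace properties. Sweeping the path across a coupon does not change it either, by cyclicity. Any two paths can be prolonged to end across the same projective edge, and are then related by such moves. So the value is well defined \cite{GPV,CGP}.

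Given $A$, $t^A$ and $\iota$, the same argument applies to a disk with \emph{insertions}. An insertion is a boundary point at which an edge of color $P$ ends and which is labeled by an element of $A(P)=\Hom_A(P\ot A,A)$. Slit the disk along a path from the boundary to an interior point which crosses a projective edge. The result is a diagram in the $\K$-module category $\C_A$, describing an endomorphism of some $Q\ot A$. The \emph{value} of the disk is its trace.

Next consider a collar of a boundary circle with insertions, entered by a single $P$-line. Slitting it radially across an edge of color $Q$ gives a morphism $f:P\ot m\to m$ with $m=Q\ot A$. We call such a collar a \emph{hole} decorated by $f$. Every class in $W(P)$ arises from a hole, and surrounding a hole by an annular net is the action \eqref{tubeW}. Capping it off with a coupon $v$ gives a disk of value $t^A_m(f\circ v_m)$.

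So \eqref{dagger} says that a disk has the same value as the sphere obtained by replacing its hole $f$ with the coupon $\iota^\dagger f$. An annular net may be counted as part of either the hole or the cap. It follows that \emph{$\iota^\dagger$ is a morphism of $\T_\K$-modules}.

\subsection{Cutting}

Assume the data A)--C) of Definition \ref{defcardy}. Suppose a simple closed curve meets a net in one edge $P$. To \emph{cut} along it, we open the surface, glue in two disks with coupons $v_i$ and $v^i$, and sum over $i$. To cut along a proper arc, we use two insertions labeled by dual bases of $A(P)$ and $A(P^*)$ for the pairing given by the disk. Both pairings are invariant under moving a net from one argument to the other. By Theorem \ref{exc}, cutting is therefore compatible with the string-net relations and with isotopy. The value of a disjoint union is the product of the values.

\begin{lem}\label{cut}
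\begin{enumerate}[label=\alph*)]
\item The value of a sphere or a disk is unchanged by cutting along a circle or an arc.
\item The Cardy condition holds if and only if, for every annulus with insertions, cutting along the core gives the same value as cutting along an arc joining the two boundary circles.
\item Modularity holds if and only if, for every torus with a single coupon $\phi\in\K(P\ot Q,Q\ot P)$, the two standard cuts give the same value.
\item Assume modularity, and let $\gamma,\gamma'\subset\Sigma$ be simple closed curves meeting transversally in one point. Then cutting along $\gamma$ and cutting along $\gamma'$ give the same string-net. Here both resulting surfaces are identified with $\Sigma$ with a regular neighborhood of $\gamma\cup\gamma'$ replaced by a disk.
\end{enumerate}
\end{lem}

\begin{proof}
a) Evaluate the net on each side of the cut. The claim becomes the expansion of a vector in a basis, with coefficients given by the dual basis.

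b) The annulus reduces to two holes $f:P\ot m\to m$ and $g:n\to P\ot n$ joined by a $P$-line. The cut along the core gives $t^A_n\big((\iota\iota^\dagger f)_n\circ g\big)$. The cut along an arc parallel to the $P$-line gives
\[
\sum_it^A_n\big(u^i\circ f\circ(P\ot u_i)\circ g\big)=t^A_n\big(c(f)_n\circ g\big).
\]
Now use that $t^A$ is non-degenerate.

c) The two values are the two sides of \eqref{modtr}.

d) We may assume that the net crosses $\gamma$ in one edge $P$ and $\gamma'$ in one edge $Q$. In a thin neighborhood of $\gamma\cup\gamma'$ it then consists of two arcs, whose ends alternate along the boundary. The cut along $\gamma$ produces a disk in which $P$ is broken and $Q$ runs through. The cut along $\gamma'$ does the opposite. These are the two sides of \eqref{mod}.
\end{proof}

\section{World Sheets, Sewing Constraints and the Block Functor}\label{s5}

A \emph{world sheet} is a compact oriented surface whose boundary is divided into parameterized circles (closed boundaries), parameterized intervals (open boundaries) and a physical part. Each closed or open boundary is incoming or outgoing. A morphism of world sheets is a sewing of some outgoing to incoming boundaries, followed by a homeomorphism. Disjoint union makes this a symmetric monoidal category $\mathsf{WS}$ \cite{FFRS,KLR,Tra}. Nets on world sheets are admissible $\C$-nets which avoid the physical boundary and have a projective end on every closed and open boundary.

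Fix objects $A\in\C$ and $B\in\ZC$. Consider a boundary whose colors have tensor product $P$. Its space of \emph{states} is $A(P)$ if it is open and $B(P)$ if it is closed. Nets on strips and cylinders act on these spaces. Let $\mathcal B(\Sigma)$ be the space of families of linear maps
\[
H_\C(\Sigma,b)\longrightarrow\Hom_\kk(\text{incoming states},\text{outgoing states})
\]
which are compatible with these actions. Homeomorphisms act on $\mathcal B(\Sigma)$. Sewings act by contracting states, which is well defined by Theorem \ref{exc}. This gives the symmetric monoidal \emph{block functor} $\mathcal B$ on $\mathsf{WS}$. By \cite{MSWY}, on world sheets with only closed boundaries its values are the conformal blocks of Lyubashenko's modular functor for $\ZC$.

\begin{defn}
A \emph{solution of the sewing constraints} is a monoidal natural transformation from the constant functor $\kk$ to $\mathcal B$ which assigns to the strip and the cylinder their given actions on states.
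\end{defn}

The last condition is a normalization. Without it the strip and the cylinder act by idempotents, and one passes to their images as in \cite{Tra}.

The strip and the cylinder with two incoming ends define pairings, and those with two outgoing ends define their inverses. Using them to reverse boundaries, a solution is the same as a system of scalar \emph{amplitudes} for world sheets with only incoming boundaries, equipped with a net and states, such that:
\begin{enumerate}[label=S\arabic*)]
\item Amplitudes are linear in the string-net and in each state, invariant under homeomorphisms, and multiplicative under disjoint union. Nets in collars of closed and open boundaries may be absorbed into the states.
\item The strip and the cylinder with a straight $P$-line give perfect pairings.
\item Suppose a circle, or an arc with ends on the physical boundary, meets the net in one projective edge. Then the amplitude is unchanged by opening the world sheet there, inserting dual bases and summing.
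\end{enumerate}
For $A=0$, S3) forces all amplitudes with physical boundary to vanish. What remains is a solution of the closed sewing constraints.

\section{Consistent Correlators from String-Nets}\label{s6}

\subsection{Cardy Algebras and Sewing Constraints}

\begin{theo}\label{thm1}
Let $A\in\C$ and $B\in\ZC$. Solutions of the sewing constraints for $\mathcal B$ are in bijection with structures of a Cardy algebra on $(B,A)$. The amplitudes of genus zero world sheets with at most one non-closed boundary circle are the values of spheres and disks from Section \ref{s4}.
\end{theo}

\begin{proof}
\emph{From a Cardy algebra to a solution.} Take a connected world sheet with a net and states. Fill each closed boundary with a disk containing its state as a coupon of $\K$, and regard the open states as insertions. Cut along a collar circle of each remaining boundary component. This leaves disks and a closed surface of some genus $g$. Cut the latter along a cut system, that is, along $g$ disjoint curves with connected complement. The amplitude is the value of the resulting disks and sphere.

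By \cite{HT}, any two cut systems are related by isotopies and by moves replacing one curve with a curve that meets it once and misses the others. By Lemma \ref{cut} d), the amplitude is thus independent of the cut system. This gives S1). By Lemma \ref{cut} a), the amplitude of a sphere or a disk is its value, which gives S2).

We check S3) for a circle. A non-separating circle is part of a cut system. For a separating circle, choose a cut system disjoint from it and apply Lemma \ref{cut} a).

For an arc, let $N$ be a regular neighborhood of the arc and of the boundary circles it touches. By the case of circles, we may first cut along the interior boundary of $N$. The piece containing the arc is then a disk or an annulus. So S3) follows from Lemma \ref{cut} a) or b).

\emph{From a solution to a Cardy algebra.} The open and the closed pair of pants with parallel lines give natural maps $A(P)\times A(Q)\to A(P\ot Q)$ and $B(P)\times B(Q)\to B(P\ot Q)$. These are products on $A$ and $B$. The disks with one outgoing boundary give units. Associativity and unitality hold because in each case both sides come from homeomorphic colored world sheets. The unit of $B$ commutes with tubes, so it is a morphism in $\ZC$. Invariance under the Dehn twist of the cylinder shows that $\theta_P$ acts trivially on $B(P)$.

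Consider a closed boundary entered from below by $P$ and left at the top by $X$. Its state lies in $\Hom(P,X\ot B)$ if the base point is on the right, and in $\Hom(P,B\ot X)$ if it is on the left. The two descriptions differ by $\sigma_X$. Put two such boundaries on one vertical line, with states $f:P\to Q\ot B$ and $g:Q\to X\ot B$. Merging them in either description gives
\[
(X\ot\mu)(g\ot B)f=\sigma_X(\mu\ot X)(B\ot\sigma_X^{-1}g)\sigma_Q^{-1}f .
\]
As $f$ and $g$ are arbitrary and $\sigma$ is natural, this is equivalent to
\[
(X\ot\mu\sigma_B)(\sigma_X\ot B)(B\ot\sigma_X)=\sigma_X(\mu\ot X).
\]
For $X=\one$ this is commutativity. For general $X$ it then says that $\mu$ is a morphism in $\ZC$. So the pivotal category $\K$ is defined.

A planar world sheet with only closed boundaries, one of them outgoing, acts by evaluating the corresponding $\K$-net. Indeed, enlarge the collars of the incoming boundaries until they are lined up at the top. Both operations then consist of tube actions, a product, and composition with a morphism of $\C$.

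For $h\in\K(P,P)=B(P^*\ot P)$, let $t^B_P(h)$ be the amplitude of the sphere with one closed boundary in the state $h$ and the $P$-line closed up. This is cyclic by the sphere with two boundaries. It has both partial trace properties by S1), and it is non-degenerate by S2). In the same way the disk with one open boundary in a state $h\in\End_A(Q\ot A)=A(Q^*\ot Q)$ defines a non-degenerate trace $t^A$, which extends uniquely to summands.

The annulus with an incoming closed and an outgoing open boundary gives $\iota:B\to A$. It is an algebra map by S1) and sewing. Now let $f:P\to B\ot Q$ be the state of a closed boundary whose outgoing line ends on $a\in A(Q)$. Pushing the closed boundary to the physical boundary on the left or on the right gives
\[
\mu_A(\iota\ot a)f=\mu_A(a\ot\iota)\sigma_Qf .
\]
Hence $\iota$ is central.

By merging closed boundaries, or pushing them to the physical boundary, we see that the amplitudes of spheres and disks are their values. So S3) for the annulus and the torus gives the Cardy condition and modularity, by Lemma \ref{cut} b) and c).

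The two constructions are inverse to each other. The algebraic data are read off from spheres and disks, and S3) reduces every amplitude to these.
\end{proof}

From now on we identify solutions with Cardy algebras.

\subsection{Correlators from Exact Algebras}

\begin{theo}\label{thm2a}
Let $A$ be an exact symmetric Frobenius algebra. There is a unique trace on $Z(A)$ for which $(Z(A),A,\id)$ is a Cardy algebra.
\end{theo}

\begin{proof}
Put $B=Z(A)$. By Proposition \ref{propc}, applied with $\K=\C$, the map $c:W\to B$ is an isomorphism of $\T_\C$-modules. By Lemma \ref{lemW}, $B$ has trivial twist. So its category $\K$ is pivotal, and $c$ is an isomorphism of $\T_\K$-modules.

For $h\in\K(P,P)=B(P^*\ot P)$, let $t^B_P(h)$ be the value of the disk consisting of the hole $c^{-1}(h)$ with the $P$-line closed up. Composing $h$ with a morphism on either side is a tube action, and so is taking a partial trace on either side. These operations commute with $c^{-1}$. Hence the two sides of each axiom of a two-sided trace are the values of one and the same disk. The same reasoning gives
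\[
t^B_P(v\circ c(f))=t^A_m(f\circ v_m).
\]
Since $t^A$ is non-degenerate, linear forms on $W(P)$ are natural families $m\to P\ot m$, that is, elements $v\in\K(\one,P)$. Thus $t^B$ is non-degenerate and $\iota^\dagger=c$, which is the Cardy condition. Conversely, that condition forces the displayed formula, so $t^B$ is unique.

For modularity, take the torus of Lemma \ref{cut} c), with standard curves $\gamma,\gamma'$. Replace its coupon $\phi$ by the hole $c^{-1}(\phi)$. Choose disjoint arcs $\alpha,\alpha'$ with ends on the hole, parallel to $\gamma$ and $\gamma'$ respectively.

Cutting along $\gamma$ gives a disk. As $\iota^\dagger=c$, its value is one side of \eqref{modtr}. By Lemma \ref{cut} a), we may also cut along $\alpha$. The cut along $\alpha$ alone gives an annulus with core $\gamma$, whose boundary circles are joined by $\alpha'$. By Lemma \ref{cut} b), the value is therefore that of the disk obtained by cutting along $\alpha$ and $\alpha'$. By symmetry, the other side of \eqref{modtr} has the same value.
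\end{proof}

\subsection{Solutions with Simple Bulk Algebra}

To find a boundary algebra for a closed solution, we first show that modularity leaves no room for other tube modules.

\begin{prop}\label{rigid}
Let $B$ be the bulk algebra of a closed solution, and assume that $B$ is simple. Then every $\T_\K$-module $U$ on which the twists act trivially is a direct sum of copies of $B$.
\end{prop}

\begin{proof}
The $\T_\K$-module $B$ is simple. By Burnside's theorem, applied to $B(P\oplus P')$, every linear map $B(P)\to B(P')$ is induced by a tube. The quotient of $\T_\K$ by the annihilator of $B$ thus has all linear maps between the spaces $B(P)$ as its morphisms. Every module over this quotient is a sum of copies of $B$. It remains to show that a tube $g\in\T_\K(Q',Q)$ which annihilates $B$ also annihilates $U$.

Choose a tube $f\in\T_\K(P_0,I_0)$ acting by $v\mapsto t^B(j\circ v)\,\pi$. Choose a section $s:Q'\to P_0\ot Q'$ of $\pi\ot Q'$ and a retraction $r:I_0\ot Q\to Q$ of $j\ot Q$. Join two pairs of pants by two cylinders, obtaining a torus $\Sigma$ with two boundary circles. Place $s$ on the first pair of pants, $f$ and $g$ on the cylinders, and $r$ on the second pair of pants. Let $\gamma_f$ and $\gamma_g$ be the circles along which the cylinders meet the second pair of pants.

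Cutting $\Sigma$ along a non-separating curve gives an annulus. Its identification with the standard annulus is unique up to Dehn twists, so the resulting net defines a map $U(Q)\to U(Q')$. There is a curve meeting each of $\gamma_f$ and $\gamma_g$ once. Applying Lemma \ref{cut} d) twice shows that $\gamma_f$ and $\gamma_g$ define the same map.

The cut along $\gamma_f$ replaces the cylinder carrying $f$ by
\[
\sum_i(f\cdot v_i)\ot v^i=\pi\ot j .
\]
These coupons cancel $s$ and $r$, so the map is the action of $g$. The cut along $\gamma_g$ gives a sum of nets, each containing a disk which evaluates to $g\cdot w_k=0$. Hence $g$ annihilates $U$.
\end{proof}

\begin{theo}\label{thm2b}
\begin{enumerate}[label=\alph*)]
\item Let $(B,A,\iota)$ be a Cardy algebra with $A\neq0$. Then $B$ is simple if and only if $A$ is simple and $\iota$ is an isomorphism. So Theorem \ref{thm2a} gives a bijection between isomorphism classes of simple symmetric Frobenius algebras and of solutions with simple $B$ and $A\ne0$.
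\item Every closed solution with simple bulk algebra extends to a solution with $A\neq0$.
\item Closed solutions with simple bulk algebra, up to isomorphism and rescaling of $t^B$, are in bijection with equivalence classes of indecomposable exact module categories admitting a non-zero trace.
\end{enumerate}
\end{theo}

\begin{proof}
a) Let $B$ be simple. The trace $t^A$ is a non-zero form on $W(\one)$, and $W(I_0)$ surjects onto $W(\one)$. Taking $v=j$ in \eqref{dagger} shows that $\iota^\dagger\neq0$. As $B$ is a simple $\T_\K$-module, $\iota^\dagger$ is surjective. In particular $\pi\in B(P_0)$ lies in its image, so $(\pi\ot n)_n$ lies in the image of $\iota\iota^\dagger=c$.

By Proposition \ref{propc}, $A$ is exact and $c$ is invertible. Hence $\iota^\dagger$ and $\iota$ are invertible. The full center of a product is the product of the full centers, so $A$ is simple by Theorem \ref{csz}. Conversely, if $A$ is simple, then $Z(A)$ is simple by Theorem \ref{sy}.

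b) Following an idea of Ostrik and Utiralova \cite{OU}, regard $B$ as an algebra in $\C$ and let $A$ be its quotient by a maximal ideal. Then $A$ is simple, hence exact. The quotient map is central because $B$ is commutative. It gives $\iota:B\to Z(A)$. By Lemma \ref{lemW} and Proposition \ref{rigid}, we have $W\cong B^{\oplus r}$ with $r\geq1$. Choose a non-zero module map $\kappa:W\to B$.

We construct a trace on $A$. Take an exact sequence $0\to\one\xrightarrow{j}I_0\to I_1$ with $I_1\in\Pj$. The form $f\mapsto t^B(j\circ\kappa f)$ on $W(I_0)$ vanishes on the image of $W(I_1)$. By Lemma \ref{lemW} it descends to $W(\one)$, that is, to a cyclic family of forms $t^A_m$. Since $P\ot B$ is injective, every $v\in\K(\one,P)$ factors as $v'\circ j$. As $\kappa$ commutes with composition by $v'$, we get
\begin{equation}\label{kappa}
t^A_m(f\circ v_m)=t^B_P(v\circ\kappa f).
\end{equation}
In particular $t^A\neq0$.

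To check the partial trace property, let $h\in\End_A(X\ot m)$ and put $\hat h=(\ev_X\ot m)(X^*\ot h)$. Then
\[
\ptr^l_Xh=\hat h\circ(\tcoev_X\ot m),\qquad h=(X\ot\hat h)\circ(\coev_X\ot X\ot m).
\]
Suppose first that $X$ is projective. By \eqref{tubeW}, $X\ot\hat h$ arises from $\hat h$ by the tube which carries one leg around the hole. By \eqref{kappa}, both $t^A(h)$ and $t^A(\ptr^l_Xh)$ are then the value of the sphere with the coupon $\kappa\hat h$ and a single $X$-loop.

For general $X$, choose a section $s$ of $\pi\ot m$ and put $\tilde h=(X\ot s)h(X\ot\pi\ot m)$. Cyclicity and the projective case give
\[
t^A(h)=t^A(\tilde h)=t^A(\ptr^l_{X\ot P_0}\tilde h)=t^A(\ptr^l_X\tilde h)=t^A(\ptr^l_Xh).
\]
So $t^A$ is a non-zero trace on a simple algebra, and is therefore non-degenerate. By \eqref{kappa}, $\iota^\dagger=\kappa$.

Proposition \ref{propc} now gives $Z(A)\cong W\cong B^{\oplus r}$ as $\T_\K$-modules. Since $Z(A)$ is a simple algebra, $\Hom_{\ZC}(\one,Z(A))=\kk$, and so $r=1$. By Schur's lemma, $c=\lambda\,\iota\iota^\dagger$ with $\lambda\neq0$. Multiplying $t^A$ by $\nu$ multiplies $\iota^\dagger$ by $\nu$ and $c$ by $\nu^{-1}$. For $\nu^2=\lambda$ the Cardy condition holds.

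c) Let $A$ be simple with a non-zero trace. Theorem \ref{thm2a} gives a closed solution with simple bulk algebra $Z(A)$. Two non-degenerate two-sided traces on a simple algebra $B$ differ by an automorphism of the $\T_\K$-module $B$, hence by a scalar. Rescaling preserves \eqref{modtr}. So up to rescaling the solution depends only on the algebra $Z(A)$, which depends only on $\C_A$. The resulting map is surjective by a) and b), and injective by Theorem \ref{sy}.
\end{proof}

\begin{cor}\label{corlag}
Let $\C$ be spherical, for instance modular. Every indecomposable pivotal exact module category $\M$ gives a solution, with any non-zero object of $\M$ as boundary condition. A simple commutative symmetric Frobenius algebra in $\ZC$ is modular if and only if it is Lagrangian.
\end{cor}

\begin{proof}
The internal endomorphism algebras of a pivotal module category are symmetric Frobenius in the usual sense \cite{Shi}. So Lemma \ref{dict} and Theorem \ref{thm2a} give the first claim.

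A commutative symmetric Frobenius algebra has trivial twist. If it is simple and modular, it is the full center of a simple algebra by Theorem \ref{thm2b}, hence Lagrangian. If it is Lagrangian, it is the full center of a pivotal module category by Theorem \ref{sy}. It is then modular by the first claim and the uniqueness of its trace up to a scalar.
\end{proof}

\subsection{Solutions with a Unique Vacuum}

For a spherical fusion category in characteristic zero, a bulk algebra with a unique vacuum is simple. Indeed, the counit does not vanish on a non-zero ideal. By semisimplicity of $\ZC$, the ideal contains a copy of $\one$, and hence the unit. We now show that this fails without semisimplicity.

Let $\kk=\mathbb C$, let $q$ be a root of unity of odd order $\ell\geq3$, and let $\C$ be the modular category of $u_q(\mathfrak{sl}_2)$-modules. Its pivotal structure is given by the grouplike element $K$. Restriction to the group generated by $K$ is a pivotal functor $F:\C\to\D$. Here $\D$ is the category of vector spaces graded by $G=\mathbb Z/\ell$. Its simple objects $g\in G$ have
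\[
\ev_g=\coev_g=1,\qquad\tev_g=\zeta^g,\qquad\tcoev_g=\zeta^{-g},
\]
for a primitive $\ell$-th root of unity $\zeta$. Every $g$ occurs in the restriction of the regular module. The category $\D$ is not spherical. Its string-nets were studied in \cite{Run}.

\begin{exm}\label{nonspecial}
Through $F$, the category $\D$ is an indecomposable exact $\C$-module category. Its left categorical trace is a trace in the sense of Definition \ref{deftrace}. So Theorem \ref{thm2a} gives a solution.

Since $\D$ is semisimple, the functors $\Hom_\D(F(-)\ot m,m)$ are exact. All internal endomorphism algebras of $\D$ are therefore projective objects of $\C$. None of them contains $\one$ as a summand, so none is special. By Theorem \ref{sy}, the bulk algebra of this solution is not the full center of any special Frobenius algebra.
\end{exm}

\begin{theo}\label{thm3}
For every $n\geq1$ there is a solution for $\C$ with a unique vacuum such that:
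\begin{enumerate}[label=\alph*)]
\item the boundary algebra is non-zero and independent of $n$;
\item the torus with a non-contractible $P$-loop has amplitude $\ell\dim P^K+n\dim P$, where $P^K$ is the subspace fixed by $K$;
\item the bulk algebra has a non-zero ideal of square zero. In particular it is not the full center of an exact algebra.
\end{enumerate}
\end{theo}

\begin{proof}
We construct Cardy algebras for $\D$ and pull them back along $F$.

\emph{The algebras.} A vector in an object of $\mathsf Z(\D)$ has \emph{type} $(g,a)$ if it has degree $g$ and its half braiding with $h\in G$ is $\zeta^{ah}$. The twist acts on it by $\zeta^{(1-a)g}$. Let $B_n$ have the basis
\[
e_a\text{ of type }(0,a),\qquad x^r_g\text{ of type }(g,1),\qquad a,g\in G,\ 1\leq r\leq n .
\]
Let $e_0$ be the unit, and put
\[
e_ae_{2-a}=e_2,\qquad x^r_gx^r_{-g}=\frac{e_2}{1+\zeta^g}.
\]
All other products of basis vectors different from $e_0$ are zero. The denominators do not vanish, as $\ell$ is odd.

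The span $J$ of the basis vectors other than $e_0$ satisfies $J^2=\mathbb Ce_2$ and $Je_2=e_2J=0$. So $B_n$ is associative. It is commutative because $x^r_gx^r_{-g}=\zeta^{-g}x^r_{-g}x^r_g$, and its twist is trivial.

Let $A$ be generated by $u$ of degree $1$ and $y$ of degree $0$, with relations
\[
u^\ell=1,\qquad y^2=0,\qquad yu=\zeta uy .
\]
Put $\iota(e_0)=1$ and $\iota(x^1_g)=yu^g$, and let $\iota$ vanish on the other basis vectors. This is an algebra map since $y^2=0$. It is central since $yu=\zeta uy$.

\emph{The traces.} Morphisms $g\to h$ in $\K$ are elements of $B_n$ of degree $g-h$. Likewise, module maps $g\ot A\to h\ot A$ are elements of $A$ of degree $g-h$. In both cases composition is multiplication. Let $\epsilon$ be the coefficient of $e_2$ on $B_n$ and the coefficient of $y$ on $A$. In both cases put $t_g(f)=\zeta^{-g}\epsilon(f)$.

Cyclicity is the identity $\epsilon(x'x)=\zeta^{\deg x}\epsilon(xx')$, which holds on basis vectors by the relations above. The left partial trace over $h$ multiplies by $\zeta^{-h}$. The right partial trace in $\K$ multiplies vectors of type $(0,a)$ by $\zeta^{(1-a)h}$, which is $\zeta^{-h}$ on $e_2$. So we have a trace on $A$ and a two-sided trace on $B_n$. Both are visibly non-degenerate.

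\emph{Modularity.} It suffices to check \eqref{modtr} for $P=g$ and $Q=h$, where $\phi\in B_n$ has degree $0$. For $\phi\in J$ both operators are nilpotent. For $\phi=e_0$, the first operator multiplies vectors of type $(g,a)$ by $\zeta^{(1-a)h}$. The second multiplies vectors of type $(h,a)$ by $\zeta^{(a-1)g}$. Both have trace $\ell\delta_{g,0}\delta_{h,0}+n$.

\emph{The Cardy condition.} Since $u$ is invertible, every projective module is a sum of copies of $A$. The algebra $\End_A(A)$ has the dual bases $(1,y)$ and $(y,1)$. Hence $c(f)=yf+fy$, that is,
\[
c(u^g)=(1+\zeta^{-g})\,yu^g,\qquad c(yu^g)=0 .
\]
Equation \eqref{dagger} reads $\epsilon(\iota^\dagger(f)\,v)=\epsilon(f\,\iota(v))$. It gives
\[
\iota^\dagger(u^g)=(1+\zeta^{-g})\,x^1_g,\qquad\iota^\dagger(yu^g)=\delta_{g,0}\,e_2 .
\]
So $\iota\iota^\dagger=c$. By Theorem \ref{thm1} we obtain a solution for $\D$.

\emph{Pulling back.} Define the amplitude of a $\C$-net to be that of its image under $F$, with state spaces $A(FP)$ and $B_n(FP)$. The functor $F$ is pivotal and all objects of $\D$ are projective. So S1)--S3) are inherited. The boundary and bulk algebras are $F^R(A)$ and $F^R(B_n)$, where $F^R$ is the right adjoint of $F$. This gives a).

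The half braiding of $F^R(B_n)$ is induced by that of $B_n$ with the objects $FX$. A vacuum is therefore a vector of degree $0$ in $B_n$ which braids trivially with all $FX$. Every $g$ occurs in some $FX$, so the vacua are the multiples of $e_0$.

By S3), the torus amplitude is $\dim B_n(FP)$, which gives b). Finally, $F^R(\mathbb Ce_2)$ is a non-zero ideal of square zero. The full center of an exact algebra is a product of simple algebras by Theorems \ref{csz} and \ref{sy}, and so has no such ideal. This gives c).
\end{proof}

\section{Conclusion}

The equivalence between Cardy algebras and solutions of the sewing constraints holds for all pivotal finite tensor categories. The classification by module categories holds in the same generality, provided that special algebras are replaced by exact ones and uniqueness of the vacuum by simplicity of the bulk algebra. Theorem \ref{thm3} shows that the second replacement is necessary.

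Some questions remain open. For non-simple bulk algebras we have no classification beyond Theorem \ref{thm1}. We have not treated defects between different solutions. Our results are also purely categorical, and we do not know whether the solutions of Theorem \ref{thm3} are realized by models of physical interest.

\end{document}
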